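\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bO}{{\bf 0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\sect}[1]{\S\ref{sec:#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Boundary equilibrium bifurcations from stable equilibria to chaotic attractors of maximal dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018 Simpson asked whether a stable equilibrium of a Filippov system can turn into a chaotic attractor at a boundary equilibrium bifurcation (BEB). Here it is proved that this happens in every dimension $n \ge 3$, and that the attractor can have dimension $n-1$ and $n-2$ positive Lyapunov exponents. These are the largest values that sliding motion permits. For each $n \ge 4$, arbitrarily many such attractors can be created at once. Before the bifurcation the equilibrium attracts every local orbit. After it there is no stable equilibrium, and each attractor carries a physical measure. In odd dimensions, every local orbit that does not converge to a saddle is expanding in $n-2$ directions. The transitions occur for open sets of eigenvalues and for all choices of nonlinear terms, so they are codimension-one. The proof exploits the fact that a return map sees the frequencies of the system only modulo integers. These integers can be chosen to give the flow a global Lyapunov function on one side of the bifurcation without disturbing the chaos on the other.
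\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

A Filippov system switches between smooth vector fields across a discontinuity surface, and its orbits slide along the surface wherever both vector fields point into it \cite{Fi88}. Such systems model dry friction, relay control, and threshold policies in ecology \cite{DiBu08}. Their most basic bifurcation is the boundary equilibrium bifurcation (BEB). Here a zero of one vector field, the {\em regular equilibrium}, reaches the surface and meets a zero of the sliding vector field, the {\em pseudo-equilibrium}.

In the plane, generic BEBs have been classified and are not chaotic \cite{HoHo16,KuRi03}. For $n$ dimensions Simpson \cite{Si18} gave a normal form whose $2n-1$ parameters are determined by the eigenvalues of the two equilibria. With $n = 3$ he found a chaotic attractor numerically, similar to the Shilnikov chaos of Glendinning \cite{Gl18}. That example has no equilibrium before the bifurcation, and Simpson asked whether a stable equilibrium can bifurcate to a chaotic attractor, as had been observed numerically for continuous systems \cite{Si16}. He also noted that BEBs appear not to admit dimension reduction, as is known for nonsmooth bifurcations of maps \cite{GlJe15}.

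This paper settles both matters. For every $n \ge 3$ we construct an open set of BEBs at which an equilibrium that attracts all local orbits is replaced by chaotic attractors of dimension $n-1$ with $n-2$ positive Lyapunov exponents. Neither number can be increased, and $n = 3$ is the lowest possible dimension. In particular the local attractors lie on no invariant manifold of dimension less than $n-1$. For fixed $n \ge 4$ the number of these attractors is unbounded.

We build on two earlier ideas. The first is to work near a Hopf bifurcation on the discontinuity surface. For $n = 3$, Simpson \cite{Si26} showed that the nearby grazing-sliding bifurcations are described by a two-parameter family of piecewise-linear maps, and found numerically that these maps can be chaotic. Our limiting return map is an $n$-dimensional version of that family. The second idea is to perturb a direct product of skew tent maps. Glendinning \cite{Gl15} used this to obtain high-dimensional attractors in border-collision bifurcations of maps, and Simpson \cite{Si22} used tent maps with several bands to obtain many attractors.

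Those results for maps do not transfer directly to BEBs. One piece of our return map is the exponential of a real matrix and has the eigenvalue $1$, while the other piece is singular. For even $n$ this rules out the usual product structure, and we obtain a product by a different mechanism. Moreover, the return map describes only a thin tube of orbits on one side of the BEB, whereas we need control of all orbits on the other side. The main new observation is that adding integers to the frequencies of the linear flow leaves the limiting return map unchanged, yet gives enough freedom to meet a condition of Popov type for global stability.

We fix the setting in \sect{setup} and state the results in \sect{results}. Convenient coordinates are introduced in \sect{modal}, and global stability is treated in \sect{stab}. The return map is derived in \sect{return}, a criterion for attractors is given in \sect{boxes}, and maps satisfying this criterion are constructed in \sect{tent}. These pieces are assembled in \sect{proof1} and \sect{proof2}. Section \ref{sec:3d} concerns three dimensions, and \sect{conc} lists what is left open.

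We write $d = n-2$ throughout. A function is $C^{3/2}$ if its derivative is H\"older continuous with exponent $\frac{1}{2}$.

%===============================================================================
\section{Preliminaries}
\label{sec:setup}

Let $x \in \mathbb{R}^n$, $\mu \in \mathbb{R}$, and
\begin{equation}
\dot{x} = \begin{cases}
F^L(x;\mu), & x_1 < 0, \\
F^R(x;\mu), & x_1 > 0,
\end{cases}
\label{eq:F}
\end{equation}
where $F^L$ and $F^R$ are $C^\infty$ and $F^L(\bO;0) = \bO$. Let $A$ be the Jacobian matrix of $F^L$ at $(\bO;0)$, and let $c = F^R(\bO;0)$. We assume $\det(A) \ne 0$ and $c_1 < 0$, and that the regular equilibrium $x^L(\mu)$ crosses $\Sigma = \{ x_1 = 0 \}$ with non-zero speed. We scale $\mu$ so that $x^L_1(\mu) = -\mu + \cO(\mu^2)$. Thus $x^L$ is admissible (it lies in $x_1 < 0$) for $\mu > 0$. From now on a {\em BEB} means a family with these properties.

Near $\bO$, orbits slide on the part of $\Sigma$ where $F^L_1 > 0$, following a positive multiple of $F^L - (F^L_1/F^R_1) F^R$. They leave $\Sigma$ on the set
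\[
\Gamma = \{ x_1 = 0,\ F^L_1 = 0 \},
\]
which generically has dimension $d$. The pseudo-equilibrium $x^S(\mu)$ is admissible when it belongs to the sliding region. At the BEB the Jacobian matrix $\tilde{M}$ of the sliding dynamics is the lower-right $(n-1) \times (n-1)$ block of $(I - c e_1^{\sf T}/c_1) A$, where $e_1$ is the first standard basis vector.

We call the monic polynomials
\[
p(s) = \det(sI - A), \qquad q(s) = \det(sI - \tilde{M})
\]
the {\em data} of the BEB. Their $2n-1$ coefficients are, up to sign, the parameters of the normal form of \cite{Si18}, and every pair $(p,q)$ occurs. As in \cite{Si18}, the matrix determinant lemma gives $s q(s) = p(s) \big( 1 + e_1^{\sf T} A (sI-A)^{-1} c/c_1 \big)$, and hence
\begin{equation}
\frac{q(s)}{p(s)} = \frac{e_1^{\sf T} (sI-A)^{-1} c}{c_1}.
\label{eq:transfer}
\end{equation}

%===============================================================================
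\section{Maximal attractors}
\label{sec:results}

By a {\em maximal attractor} we mean the compact support of an ergodic invariant probability measure of \eqref{eq:F} such that:
\begin{enumerate}
\item[(a)] the measure is physical, meaning that time averages of continuous functions converge to their integrals for a set of initial points of positive volume in $\mathbb{R}^n$;
\item[(b)] for almost every orbit, the return map to $\Gamma$ has $n-2$ positive Lyapunov exponents;
\item[(c)] the support has Hausdorff dimension $n-1$.
\end{enumerate}
To see why these values are maximal, suppose $A$ is hyperbolic. Then every local recurrent orbit other than $x^L$ has sliding segments. Sliding collapses one direction, and the direction of the flow is not expanded, so at most $n-2$ exponents are positive. Also, these orbits lie in the union of $\Sigma$ and the orbits of $F^L$ through $\Gamma$, which is a set of dimension $n-1$.

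\begin{theorem}
Let $n \ge 4$ and $N \ge 1$, or let $n = 3$ and $N = 1$. There is a non-empty open set $\cU \subset \mathbb{R}^{2n-1}$ such that every BEB with data in $\cU$ has the following properties, for some neighbourhood $\cN$ of $\bO$ and some $\mu_0 > 0$.
\begin{enumerate}
\item[(i)] For all $-\mu_0 \le \mu \le 0$, the equilibrium $x^S(\mu)$ is asymptotically stable and attracts every orbit starting in $\cN$.
\item[(ii)] For all $0 < \mu \le \mu_0$, the only equilibrium in $\cN$ is the saddle $x^L(\mu)$, and there are at least $N$ disjoint maximal attractors within a distance $\cO(\mu)$ of $\bO$.
\end{enumerate}
\label{th:main}
\end{theorem}

In odd dimensions we can account for every local orbit after the bifurcation. The next result shows in particular that no stable periodic orbit is created.

\begin{theorem}
For odd $n$ we can choose $\cU$, $\cN$, and $\mu_0$ in Theorem \ref{th:main} so that the following also holds for all $0 < \mu \le \mu_0$. Every orbit starting in $\cN$ either converges to $x^L(\mu)$ or has infinitely many sliding segments. In the second case, after a transient, the map of $\Gamma$ that follows the orbit through $k$ sliding segments stretches every tangent vector by at least $C \alpha^k$, where $C > 0$ and $\alpha > 1$ are constants. Where the orbit grazes $\Sigma$, this is true for both one-sided derivatives.
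\label{th:global}
\end{theorem}

The stable equilibrium in Theorem \ref{th:main} is the pseudo-equilibrium. A stable regular equilibrium can also bifurcate to chaos, already in three dimensions.

\begin{theorem}
For $n = 3$ there is a non-empty open set of data for which every BEB has the following properties, for some neighbourhood $\cN$ of $\bO$ and some $\mu_0 > 0$. For all $0 \le \mu \le \mu_0$, the equilibrium $x^L(\mu)$ is asymptotically stable and attracts every orbit starting in $\cN$. For all $-\mu_0 \le \mu < 0$, the set $\cN$ contains a maximal attractor and no stable equilibrium.
\label{th:regular}
\end{theorem}

%===============================================================================
\section{Modal coordinates}
\label{sec:modal}

Since $c_1 < 0$, local orbits in $x_1 > 0$ reach $\Sigma$ after travelling a distance $\cO(x_1)$ and do not come back. So we work in the half-space $y \ge 0$, where $y = -x_1$. Put $F = F^L$ and $D = -F^R/F^R_1$. After a change of time whose rate is bounded above and below, \eqref{eq:F} becomes
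\begin{equation}
\dot{x} = F + u D, \qquad y \ge 0, \quad u \ge 0, \quad u y = 0.
\label{eq:comp}
\end{equation}
We write $Fg$ and $Dg$ for the derivatives of a function $g$ along these vector fields. Thus $Dy = 1$, and $u = -Fy$ during sliding. Motion with $u = 0$ is called {\em free}.

Forward orbits of \eqref{eq:comp} are unique, and over bounded times they depend continuously on the initial point and on $F$ and $D$. Indeed, in coordinates that retain $y$ and make $D$ constant, $\int_0^t u$ is the largest value on $[0,t]$ of the negative part of $y(0) + \int_0^s Fy$, so Gr\"onwall's inequality applies.

To {\em rescale by $R$} means to divide $x$, $\mu$, and $u$ by $R$. As $R \to 0$ the rescaled vector fields converge, in $C^\infty$ on bounded sets, to the {\em truncation}, for which $F$ is linear in $(x,\mu)$ and $D = -c/c_1$.

Suppose $p$ has simple roots $\lambda_0, \bar{\lambda}_0, \lambda_1, \ldots, \lambda_d$, none of which is a root of $q$. Then
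\begin{equation}
\frac{q(s)}{p(s)} = \frac{\rho_0}{2(s-\lambda_0)} + \frac{\bar{\rho}_0}{2(s-\bar{\lambda}_0)} + \sum_{j=1}^d \frac{\rho_j}{s-\lambda_j},
\qquad \Rp \rho_0 + \sum_{j=1}^d \rho_j = 1,
\label{eq:residues}
\end{equation}
with every $\rho_j \ne 0$. By \eqref{eq:transfer}, every eigenvector of $A$ has a non-zero first component. So in suitably scaled eigencoordinates centred at the regular equilibrium, the truncation is
\begin{equation}
\dot{z}_j = \lambda_j z_j + \rho_j u \quad (0 \le j \le d), \qquad
y = \mu + \Rp z_0 + \sum_{j=1}^d z_j \,.
\label{eq:modal}
\end{equation}
Conjugate eigenvalues have conjugate values of $\rho_j$ and $z_j$, so $z' = (z_1,\ldots,z_d)$ ranges over a real $d$-dimensional space. We give it the maximum norm. Conversely, any $\lambda_j$ and $\rho_j$ of this kind define data through \eqref{eq:residues}.

In the coordinates $(y, \Ip z_0, z')$, the system \eqref{eq:modal} depends continuously on $(p,q)$. Rescaling by $|\mu|$ therefore gives the following principle.
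\begin{enumerate}
\item[($*$)] Suppose a property of \eqref{eq:modal} with $\mu = \pm 1$ persists under $C^\infty$-small perturbations of $F$ and $D$ on a bounded set. Then every BEB with data near $(p,q)$ has this property, after rescaling, for all sufficiently small $\mu$ of the same sign.
\end{enumerate}

%===============================================================================
\section{Stability of the equilibrium}
\label{sec:stab}

We say \eqref{eq:modal} satisfies the {\em Popov condition} if $\lambda_0 = \ri$, if $\Rp \lambda_j < 0$ for $j \ge 1$, and if for some $b > 0$ the numbers
\[
\kappa_j = (b + \lambda_j) \rho_j \qquad (0 \le j \le d)
\]
are real and positive. We allow one exception, namely $\lambda_d = -b$, in which case $\kappa_d = 0$. The Lyapunov function below is of the classical Lur'e--Postnikov type \cite{Kh02}.

\begin{lemma}
Suppose \eqref{eq:modal} satisfies the Popov condition. Then $q(0)/p(0) > 0$ and all roots of $q$ have negative real part. For $\mu \le 0$ the equilibrium $x^S$ is globally asymptotically stable. For $\mu = 1$ every orbit approaches the disc $\{ |z_0| \le 1,\ z' = 0 \}$.
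\label{le:Popov}
\end{lemma}

\begin{proof}
By \eqref{eq:residues},
\[
(s+b) \frac{q(s)}{p(s)} = 1 + \frac{\kappa_0 s}{s^2+1} + \sum_{j=1}^d \frac{\kappa_j}{s - \lambda_j}.
\]
The real part of this is at least $1$ when $\Rp s \ge 0$ and $s \ne \pm \ri$. Since $q(\pm \ri) \ne 0$, the claims about $q$ follow.

The system has an equilibrium with $y^* = \max(\mu,0)$, $u^* = \max(-\mu,0) p(0)/q(0)$, and $z_j^* = -\rho_j u^*/\lambda_j$. Let tildes denote displacements from it, and put $w_j = (b+\lambda_j) \tilde{z}_j$. Then
\[
\dot{w}_j = \lambda_j w_j + \kappa_j \tilde{u}, \qquad
\dot{y} + b \tilde{y} = \tilde{u} + \Rp \sum_{j=0}^d w_j \,.
\]
Let $E = u^* y + \sum |w_j|^2/(2 \kappa_j)$, with the sum over all $j$ for which $\kappa_j > 0$. Almost everywhere along an orbit,
\[
\dot{E} = \sum \frac{\Rp \lambda_j}{\kappa_j} |w_j|^2 + u \dot{y} + b \tilde{u} \tilde{y} - \tilde{u}^2 .
\]
Here $u \dot{y} = 0$ almost everywhere, and $\tilde{u} \tilde{y} = -u y^* - u^* y \le 0$. In the exceptional case we add $b \tilde{z}_d^2/(2 \rho_d^2)$ to $E$. The derivative of this term is at most $\frac{1}{2} \tilde{u}^2 - \frac{1}{2} (b \tilde{z}_d/\rho_d)^2$.

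In either case $E$ is positive definite and proper on $y \ge 0$, and $\dot{E} \le -C |\tilde{z}'|^2 - \frac{1}{2} \tilde{u}^2$ for some $C > 0$. So the equilibrium is Lyapunov stable and, by LaSalle's principle, $\tilde{z}' = 0$ and $\tilde{u} = 0$ on every $\omega$-limit set. On such a set $y(t) = y^* + \Rp( \tilde{z}_0(0) \re^{\ri t})$. This must be non-negative, so $|\tilde{z}_0| \le y^*$.
\end{proof}

Next we show that global stability is robust. For $\mu = 0$ this is due to Simpson \cite{Si21}.

\begin{lemma}
Suppose that for \eqref{eq:modal} the origin is asymptotically stable when $\mu = 0$. Suppose also that when $\mu = \mu_* \in \{-1,1\}$, all orbits converge to an admissible equilibrium whose eigenvalues have negative real part. Then there are a neighbourhood $\cW$ of $(p,q)$ and a constant $C_0$ such that every BEB with data in $\cW$ has the following properties, for some neighbourhood $\cN$ of $\bO$ and all small $|\mu|$.
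\begin{enumerate}
\item[(i)] If $\mu \ne 0$, every orbit starting in $\cN$ enters the ball of radius $C_0 |\mu|$ in the coordinates $(y, \Ip z_0, z')$.
\item[(ii)] If $\mu \mu_* \ge 0$, the corresponding equilibrium is asymptotically stable and attracts every orbit starting in $\cN$.
\end{enumerate}
\label{le:robust}
\end{lemma}

\begin{proof}
With $\mu = 0$ the truncation is homogeneous, and attraction is uniform on compact sets. So there is a time at which the unit ball has been carried into the ball of radius $\frac{1}{4}$. For all nearby systems it is carried into the ball of radius $\frac{1}{2}$, with a uniform bound on the intervening motion.

A BEB rescaled by $R$ is such a nearby system whenever its data lie in $\cW$ and $C_0 |\mu| \le R \le R_0$. Here $\cW$ and $C_0$ depend only on $(p,q)$, while $R_0$ depends on the BEB. Thus the norm of an orbit is repeatedly halved until it is at most $C_0 |\mu|$. This proves (i), and also (ii) for $\mu = 0$.

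For $\mu \mu_* > 0$ we rescale by $|\mu|$. The equilibrium of the truncation has a neighbourhood that lies in the basin of its continuation for all nearby systems. Every orbit of the truncation from the closed ball of radius $C_0$ enters this neighbourhood. By compactness the same is true for nearby systems, so (ii) follows from (i) and ($*$).
\end{proof}

The next result is where we use the freedom in the frequencies.

\begin{lemma}
Let $(\nu_j,\rho_j)_{j=1}^d$ be a list closed under complex conjugation, with distinct $\nu_j$ and with $a = 1 - \sum \rho_j > 0$. Suppose each $\nu_j$ is non-real with $|\nu_j| = 1$ and $\Rp \rho_j > 0$, except that possibly $\nu_d = 0$ and $\rho_d$ is real and non-zero. Fix $0 < r < 1$. Then for every large $b$ there is a system \eqref{eq:modal}, with eigenvalues $\lambda_j$ and residues $\hat{\rho}_j$, that satisfies the Popov condition and has $\re^{2 \pi \lambda_j} = r \nu_j$ whenever $\nu_j \ne 0$. As $b \to \infty$ we have $\re^{2 \pi \lambda_j} \to r \nu_j$ and $\hat{\rho}_j \to \rho_j$ for all $j \ge 1$.
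\label{le:alias}
\end{lemma}

\begin{proof}
For non-real $\nu_j$, the equation $\re^{2 \pi \lambda_j} = r \nu_j$ gives $\Rp \lambda_j < 0$ and determines $\Ip \lambda_j$ modulo $1$. Choose $\Ip \lambda_j$ within distance $1$ of $-b \tan(\arg \rho_j)$, respecting conjugation. Then $\arg(b + \lambda_j) \to -\arg \rho_j$. Let $\hat{\rho}_j$ have real part $\Rp \rho_j$ and argument $-\arg(b+\lambda_j)$. If $\nu_d = 0$, put $\lambda_d = -b$ and $\hat{\rho}_d = \rho_d$. Finally put $\lambda_0 = \ri$ and $\hat{\rho}_0 = a (1 - \ri/b)$, so that $\kappa_0 = a (b + 1/b)$. The real parts of the residues sum to $1$, as \eqref{eq:residues} requires.
\end{proof}

%===============================================================================
\section{A return map}
\label{sec:return}

With $\mu = 1$, the boundary of the disc in Lemma \ref{le:Popov} is a periodic orbit that grazes $\Sigma$ at $z_0 = -1$. To study nearby orbits we need a version of the grazing-sliding discontinuity map \cite{DiKo02} that is uniform under perturbation.

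\begin{lemma}
In coordinates $(Y,V,\xi) \in \mathbb{R} \times \mathbb{R} \times \mathbb{R}^d$, consider systems \eqref{eq:comp} with constraint $Y \ge 0$ for which
\begin{equation}
F \to (V,1,0), \qquad D \to (1,0,\rho)
\label{eq:fold}
\end{equation}
in $C^\infty$ on bounded sets. Give the surface $S = \{ FY = 0 \}$ the coordinates $(m,\xi) = (Y,\xi)$. Then on any bounded set, close enough to the limit, the following holds. An incoming orbit whose free continuation crosses $S$ at $(m,\xi)$ is free if $m \ge 0$. If $m < 0$ it has one sliding segment, ending at a point $(0,\psi(m,\xi)) \in S$. The function $\psi$ extends to $m \ge 0$ with $\psi(0,\xi) = \xi$, and converges in $C^{3/2}$ to $\xi - m \rho$.
\label{le:graze}
\end{lemma}

\begin{proof}
Label each point by the coordinates $(m,\hat{\xi})$ at which its free orbit crosses $S$, and by the time $\tau$ from $S$. Then $Y = m + \frac{1}{2} \tau^2 k$, where $k$ is smooth and tends to $1$. With $W = \tau \sqrt{k}$ we have $Y = m + \frac{1}{2} W^2$, and the coordinates $(m,W,\hat{\xi})$ converge smoothly to $(Y - \frac{1}{2} V^2, V, \xi)$. So the orbit is free if $m \ge 0$, and otherwise it reaches $Y = 0$ at $W_0 = -\sqrt{2|m|}$.

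It then slides, with $u = -W \, FW$, until $W = 0$. During sliding
\[
\frac{d \hat{\xi}}{dW} = -W \frac{D \hat{\xi}}{1 - W \, DW},
\]
and the fraction converges smoothly to $\rho$. Integrating with the substitution $W = t W_0$, we see that $\hat{\xi}$ increases by $\frac{1}{2} W_0^2 Z(W_0,\xi)$, where $Z$ is smooth and converges smoothly to $\rho$. Hence $\psi(m,\xi) = \xi - m Z(-\sqrt{2|m|},\xi)$. This formula makes sense for both signs of $m$. Its first derivatives are smooth functions of $(\sqrt{|m|},\xi)$, which gives the convergence in $C^{3/2}$.
\end{proof}

A {\em turn map} is a composition $\Phi = \Pi \circ \Lambda$, where $\Lambda$ is smooth and
\[
\Pi(m,\xi) = \begin{cases} (m,\xi), & m \ge 0, \\ (0,\psi(m,\xi)), & m \le 0, \end{cases}
\]
with $\psi$ of class $C^{3/2}$ and $\psi(0,\xi) = \xi$. Turn maps are {\em close} if their functions $\Lambda$ and $\psi$ are $C^{3/2}$-close on a large bounded set. A turn is {\em sliding} if $\Pi$ is applied with $m < 0$. The hyperplane $H = \{ m = 0 \}$ corresponds to $\Gamma$.

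\begin{lemma}
Fix $\lambda_1,\ldots,\lambda_d$ and $\rho_0,\ldots,\rho_d$, and consider \eqref{eq:modal} with $\mu = 1$ and $\lambda_0 = \ee + \ri$. Use the coordinates
\begin{equation}
y = h^2 Y, \qquad \Ip z_0 = -h V, \qquad z' = h^2 \xi .
\label{eq:blowup}
\end{equation}
If $h \to 0$ and $2 \pi \ee/h^2 \to \theta$, then the return map for one revolution of $z_0$ is a turn map that converges to
\begin{equation}
\Lambda(m,\xi) = \Big( m - \theta + \sum_j (\nu_j - 1) \xi_j,\ \nu_1 \xi_1, \ldots, \nu_d \xi_d \Big),
\qquad \psi(m,\xi) = \xi - m \rho,
\label{eq:model}
\end{equation}
where $\nu_j = \re^{2 \pi \lambda_j}$ and $\rho = (\rho_1,\ldots,\rho_d)$. This remains true if for each $h$ we perturb $F$ and $D$ by a sufficiently $C^\infty$-small amount.
\label{le:limit}
\end{lemma}

\begin{proof}
We have $\Rp z_0 = -1 + h^2 (Y - \sum \xi_j)$. On bounded sets of $(Y,V,\xi)$, free motion has $\dot{y} = h V + \cO(h^2)$, $\Ip \dot{z}_0 = -1 + \cO(h^2)$, and $\dot{z}' = \cO(h^2)$. Multiplying $F$ and $D$ by positive constants does not alter orbits, and $hF$ and $h^2 D$ satisfy \eqref{eq:fold}. So Lemma \ref{le:graze} provides $\psi$.

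The free flow for time $2 \pi$ multiplies $z_0$ by $\re^{2 \pi \ee}$ and $z_j$ by $\nu_j$. This map is affine. In the limit it fixes $V$ and subtracts $\theta$ from $Y - \sum \xi_j$. Since $S$ converges to $\{ V = 0 \}$, the correction needed to land on $S$ tends to the identity, and we obtain $\Lambda$.

Throughout the revolution $y = 1 + \cos(\arg z_0) + \cO(h^2)$. So $y > 0$ except in a bounded region of $(Y,V,\xi)$, and there are no other sliding segments. All of these estimates survive sufficiently small perturbations.
\end{proof}

%===============================================================================
\section{Expanding boxes}
\label{sec:boxes}

We use the following case of a theorem of Saussol \cite[Lemma 2.2 and Theorem 5.1]{Sa00}. Let $B \subset \mathbb{R}^d$ be a compact box and let $\Psi : B \to B$. Suppose that, up to a null set, $B$ is a finite disjoint union of open sets $U_i$. Suppose each $\Psi|_{U_i}$ extends to a $C^{3/2}$ diffeomorphism of a neighbourhood of $\overline{U_i}$ whose inverse has derivative of norm at most $s < 1$. Suppose each $\partial U_i$ lies in finitely many compact pieces of $C^1$ hypersurfaces, and that no point lies in more than $n_0$ of these pieces, counted over all $i$. If
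\begin{equation}
\sqrt{s} + \frac{4 s n_0}{1-s} \, \frac{{\rm vol}_{d-1}}{{\rm vol}_d} < 1,
\label{eq:Saussol}
\end{equation}
where ${\rm vol}_k$ is the volume of the unit ball in $\mathbb{R}^k$, then $\Psi$ has an ergodic absolutely continuous invariant probability measure. We fix $s = s_d \in (0,1)$ satisfying \eqref{eq:Saussol} with $n_0 = 2^{d+1} d$.

An {\em itinerary} of a turn map is a word $\omega \in \{+,-\}^k$. It defines a branch $\Phi_\omega$ of $\Phi^k$, in which the $i^{\rm th}$ turn uses the first formula for $\Pi$ if $\omega_i = +$, and the second otherwise. Let $m_{\omega,i}$ be the value of $m$ presented to $\Pi$ at that turn. We say $\omega$ is {\em admissible} at a point if $\omega_i m_{\omega,i} \ge 0$ there for all $i$.

Let $B \subset H$ be a product of compact intervals in some affine coordinates $X$, which also define the Euclidean norm. We call $B$ an {\em expanding box of period $\ell$} if:
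\begin{enumerate}
\item[(B1)] the $\ell^{\rm th}$ turn of every point of $B$ is sliding, and $\Phi^\ell(B) \subset {\rm int}(B)$;
\end{enumerate}
and if there is a multiple $k$ of $\ell$ such that, whenever $\omega \in \{+,-\}^k$ is admissible at $X \in B$:
\begin{enumerate}
\item[(B2)] at most $d$ of the functions $m_{\omega,i}$ vanish at $X$, and those that do have non-zero gradient on $H$;
\item[(B3)] the derivative of $\Phi_\omega : H \to H$ at $X$ has an inverse of norm less than $s_d$.
\end{enumerate}
An expanding box remains one for all nearby turn maps. This follows from the compactness of $B$. An itinerary that is inadmissible at $X$ remains so for nearby points and maps, a non-zero $m_{\omega,i}$ remains non-zero, and the other conditions are strict inequalities.

\begin{lemma}
Suppose a turn map with affine $\Lambda$ and $\psi$ has $N'$ disjoint expanding boxes of period $\ell$. If the return map of a system \eqref{eq:comp} is sufficiently close to this map, then the system has at least $N'/\ell$ disjoint maximal attractors.
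\label{le:attractors}
\end{lemma}

\begin{proof}
Let $\Phi$ be the return map, $B$ one of the boxes, and $\Psi = \Phi^k|_B$. Let $U_\omega$ be the set of points of ${\rm int}(B)$ at which $\omega_i m_{\omega,i} > 0$ for all $i$. By (B2) these sets cover $B$ up to a null set. Each relevant branch $\Phi_\omega$ is $C^1$-close to an invertible affine map on a convex neighbourhood of $B$, so it is a diffeomorphism there.

By (B2), at most $2^d$ itineraries are admissible at any point. For each of these, the point lies on at most $d$ faces $\overline{U_\omega} \cap \{ m_{\omega,i} = 0 \}$, and on at most $d$ faces arising from $\partial B$. Enclose each face in a slightly larger compact piece of its $C^1$ hypersurface. If the enlargements are small, then pieces have a common point only when the corresponding faces do. So Saussol's theorem applies with $n_0 = 2^{d+1} d$, and $\Psi$ has an ergodic absolutely continuous invariant measure.

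Suspending this measure, with the return time of \eqref{eq:F}, gives an ergodic invariant measure of the flow. Its support $\mathcal{A}_B$ lies in the compact set formed by the forward orbits of points of $B$. Property (b) follows from (B3). The set $\mathcal{A}_B$ lies in the union of $\Sigma$ and the free orbits through $\Gamma$. It contains short free orbits issuing transversally from a subset of $\Gamma$ of positive $d$-dimensional measure. This gives (c).

For (a), take a point $X \in U_\omega$ in the support of the measure on $B$. By Birkhoff's theorem, the points with the correct time averages have positive measure in every neighbourhood of $\Psi(X)$ in $H$. For each small $m > 0$, the map $\xi \mapsto \Phi^k(m,\xi)$ is, near $X$, a diffeomorphism whose image contains a fixed neighbourhood of $\Psi(X)$. By Fubini's theorem, the points with the correct time averages have positive measure in $S \cap \{ m > 0 \}$. Since $S$ is transverse to the flow, they have positive volume in $\mathbb{R}^n$.

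It remains to count. An orbit that visits a box returns to it every $\ell$ turns, so one orbit visits at most $\ell$ of the boxes. Suppose $\mathcal{A}_B$ meets $\mathcal{A}_{B'}$. By (B1), all orbits from a neighbourhood of a common point visit $B'$. By ergodicity, almost every orbit in $\mathcal{A}_B$ then visits $B'$. Hence $\mathcal{A}_B$ meets at most $\ell$ of the sets $\mathcal{A}_{B'}$, itself included, and we can select at least $N'/\ell$ disjoint ones.
\end{proof}

%===============================================================================
\section{Products of skew tent maps}
\label{sec:tent}

We now find instances of \eqref{eq:model}, with $\theta = 1$, that have expanding boxes and satisfy the hypotheses of Lemma \ref{le:alias}. Let
\[
T_{\alpha,\beta}(X) = \begin{cases} 1 + \alpha X, & X \le 0, \\ 1 - \beta X, & X \ge 0, \end{cases}
\qquad \text{and} \qquad T = T_{1,\sigma} \,.
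\]
The band structure described next is classical \cite{ItTa79}.

\begin{lemma}
Let $K \ge 2$ be a power of $2$, and let $\sigma > 1$ be transcendental and sufficiently close to $1$. Then there are disjoint compact intervals $I_0,\ldots,I_{K-1}$ with $0 \in I_0$ and $T(I_i) \subset {\rm int}(I_{i+1})$, indices being taken modulo $K$. The point $0$ is not periodic. The slopes of $T^k$ tend to infinity in absolute value, uniformly on bounded sets.
\label{le:tent}
\end{lemma}

\begin{proof}
Let $J = [-\frac{1}{2},\frac{5}{4}]$, and let $\alpha \ge 1$ and $\beta > 1$ be close to $1$. Then $T_{\alpha,\beta}$ maps $J$ into its interior. The interval $(1-\beta) J$ and its image are disjoint subsets of $J$. On $(1-\beta) J$ the second iterate is conjugate, by this scaling, to $T_{\beta^2,\alpha \beta}$ on $J$. By induction there is an interval $I \ni 0$ for which $I, T(I), \ldots, T^{K-1}(I)$ are disjoint and $T^K(I) \subset {\rm int}(I)$. Slight enlargements of these intervals give the $I_i$.

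For $k \ge 1$, $T^k(0)$ is the value at $\sigma$ of an integer polynomial with positive constant term, so it is non-zero. Orbits from a bounded set remain bounded, so they use the branch of slope $1$ only boundedly many times in succession.
\end{proof}

Consequently each product $I_{i_1} \times \cdots \times I_{i_d}$ is mapped into its interior by the $K^{\rm th}$ iterate of $T \times \cdots \times T$. High iterates have the properties in (B2) and (B3), because each of the $d$ coordinates equals $0$ at most once along an orbit.

For an orbit of \eqref{eq:model} starting at $(m,\xi)$, let $y_k$ and $u_k$ be the positive and negative parts of the value of $m$ presented to $\Pi$ at the $k^{\rm th}$ turn. That value is therefore $y_k - u_k$. By linearity,
\begin{equation}
y_k = f_k + \sum_{i=1}^k g_{k-i} u_i \,,
\label{eq:conv}
\end{equation}
where, with $a = 1 - \sum_{j=1}^d \rho_j$,
\begin{equation}
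f_k = m - \theta k + \sum_{j=1}^d (\nu_j^k - 1) \xi_j \,, \qquad
g_k = a + \sum_{j=1}^d \rho_j \nu_j^k \,.
\label{eq:fg}
\end{equation}
Notice $g_0 = 1$.

\begin{lemma}
Let $d$ be odd, and let $K$ and $\sigma$ be as in Lemma \ref{le:tent}. Then the values
\begin{equation}
\nu_j = \re^{2 \pi \ri j/d}, \quad \rho_j = \frac{1+\sigma}{d} \quad (1 \le j < d), \qquad \nu_d = 0, \quad \rho_d = -\sigma
\label{eq:odd}
\end{equation}
satisfy the hypotheses of Lemma \ref{le:alias}, and \eqref{eq:model} has $K^{d-1}$ disjoint expanding boxes of period $dK$.
\label{le:odd}
\end{lemma}

\begin{proof}
We have $a = (1+\sigma)/d$, and $\nu_1,\ldots,\nu_{d-1}$ are non-real because $d$ is odd. For $k \ge 1$ we have $f_{k+d} = f_k - d$. Also $g_k = 1 + \sigma$ if $d$ divides $k$, and $g_k = 0$ otherwise. One turn replaces $f_k$ by $f_{k+1} + g_k \max(-f_1,0)$. So in terms of $X_i = -f_i/d$ it acts as
\begin{equation}
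(X_1,\ldots,X_d) \mapsto (X_2,\ldots,X_d,T(X_1)),
\label{eq:shift}
\end{equation}
and it is sliding exactly when $X_1 > 0$. Since $1,\nu_1,\ldots,\nu_d$ are distinct, the $X_i$ are affine coordinates on $H$.

Take the boxes $I_{i_1} \times \cdots \times I_{i_d}$ with $i_d \equiv 2$ modulo $K$. Turn number $dK$ is governed by $T^{K-1}(X_d) \in I_1$. This interval contains $1$ but not $0$, so the turn is sliding.
\end{proof}

For even $d$ the list \eqref{eq:odd} would contain $-1$ exactly once, which is impossible for the exponential of a real matrix. Instead we perturb a periodic orbit of the turn map that grazes on $d$ consecutive turns. We arrange for each grazing turn to influence only itself and the next one. Separating the scales of the $d$ turns then removes the coupling.

\begin{lemma}
Let $d \ge 2$ be even, let $L = d+1$, and let $K \ge 2$ be a power of $2$. There are $\nu_j$ and $\rho_j$, satisfying the hypotheses of Lemma \ref{le:alias}, for which \eqref{eq:model} has $K^d$ disjoint expanding boxes of period $2LK$.
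\label{le:even}
\end{lemma}

\begin{proof}
{\em Step 1: the parameters.} With $\sigma$ as in Lemma \ref{le:tent}, let
\[
Q_0(w) = \frac{1 + w^L}{1 + w} = 1 - w + \cdots + w^d, \qquad
P(w) = 1 - w^L + (\sigma - 1)(1 - Q_0(w)).
\]
Then $w^L P(1/w) = -P(w)$. So $P(1) = 0$, and the set of roots of $P$ is invariant under $w \mapsto 1/\bar{w}$. For $\sigma$ near $1$ there is exactly one root near each $L^{\rm th}$ root of unity, so all roots lie on the unit circle. Since $L$ is odd, $P(w) = (1-w) \prod_j (1 - \nu_j w)$ with distinct non-real $\nu_j$ of modulus $1$.

Given a real polynomial $Q$ of degree $d$ near $Q_0$, with $Q(0) = 1$, define the $\rho_j$ by
\[
\frac{Q(w)}{P(w)} = \frac{a}{1-w} + \sum_j \frac{\rho_j}{1 - \nu_j w} = \sum_{k \ge 0} g_k w^k .
\]
If $\sigma = 1$ and $Q = Q_0$, then $a = 1/L$ and $\rho_j = 2/(L(1 + \bar{\nu}_j))$, which has real part $1/L$. So the hypotheses of Lemma \ref{le:alias} hold for $\sigma$ near $1$ and $Q$ near $Q_0$. We now fix $\sigma$.

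{\em Step 2: coordinates on $H$.} Write $P/Q = \sum_{k \ge 0} \gamma_k w^k$. Inverting the convolution in \eqref{eq:conv} gives
\begin{equation}
u_k = v_k + \sum_{i=1}^k \gamma_{k-i} y_i \,,
\label{eq:dual}
\end{equation}
where $v_k$ are the values of $u_k$, of either sign, that would keep every $y_k$ equal to zero.

Let $C = \prod_j (1 - \nu_j) > 0$. For an initial point in $H$, \eqref{eq:fg} gives $\sum_{k \ge 1} f_k w^k = -w R(w)/((1-w) P(w))$, where $\deg R \le d$ and $R(1) = C$. The map $\xi \mapsto R$ is affine and injective, so it is a bijection onto the set of such polynomials. Therefore
\begin{equation}
\sum_{k \ge 1} v_k w^k = \frac{w R(w)}{(1-w) Q(w)},
\label{eq:v}
\end{equation}
and $v_1,\ldots,v_d$ are affine coordinates on $H$. Their origin corresponds to $R = C w^d$.

For $Q = Q_0$ every sequence \eqref{eq:v} has period $2L$. At the origin one period of it is
\begin{equation}
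C \, (\underbrace{0,\ldots,0}_{d},\, 1,\, \underbrace{2,\ldots,2}_{d},\, 1).
\label{eq:base}
\end{equation}
Also
\[
\frac{P(w)}{Q_0(w)} = \frac{(1+\sigma)(1+w)}{1 + w^L} - \sigma - w .
\]
So for $Q = Q_0$ we have $\gamma_0 = 1$, $\gamma_1 = \sigma$, and $\gamma_{2L} = \gamma_{2L+1} = 1 + \sigma$, while $\gamma_k = 0$ unless $k \equiv 0$ or $1$ modulo $L$.

{\em Step 3: choosing $Q$.} Write $Q = \prod_j (1 - \zeta_j w)$, where the $\zeta_j$ are distinct. At the origin of $H$, \eqref{eq:v} gives $v_k = C/Q(1) + \sum_j a_j \zeta_j^k$ with every $a_j \ne 0$. Since $v_1 = \cdots = v_d = 0$ there,
\[
v_{2L+i} = \sum_j a_j (\zeta_j^{2L} - 1) \zeta_j^i \qquad (1 \le i \le d).
\]
At $Q_0$ we have $\zeta_j^{2L} = 1$, so the derivative of this expression with respect to $\zeta_j$ is $2 L a_j \zeta_j^{i-1}$. These numbers form a non-singular matrix. By the inverse function theorem, for any $\delta > 0$ and all small $\eta > 0$, there is a real $Q = Q_0 + \cO(\eta)$ for which $v_{2L+i} = -\eta \delta^{d-i}$ at the origin of $H$.

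{\em Step 4: the limit.} Fix $\delta$, and put $v_i = -\eta \delta^{d-i} X_i$ for $1 \le i \le d$, with $X$ bounded. By \eqref{eq:dual}, with $y_0 = 0$,
\[
y_i - u_i = -v_i - \sigma y_{i-1} + \cO(\eta^2) \qquad (1 \le i \le d).
\]
Thus $y_1,\ldots,y_d$ are $\cO(\eta)$. By \eqref{eq:dual} and \eqref{eq:base}, turns $d+1,\ldots,2L$ are then all sliding. After $2L$ turns the orbit is in $H$, with coordinates
\[
v_{2L+i} + \sum_{j=1}^d \gamma_{2L+i-j} y_j
= v_i - \eta \delta^{d-i} + (1+\sigma)(y_i + y_{i-1}) + \cO(\eta^2).
\]
On each branch all of these expressions are affine in $X$. Divide the $i^{\rm th}$ equations by $\eta \delta^{d-i}$, let $\eta \to 0$, and then let $\delta \to 0$. The terms involving $y_{i-1}$ disappear. The scaled value of $y_i - u_i$ tends to $X_i$, and the new value of $X_i$ tends to $X_i + 1 - (1+\sigma) \max(X_i,0) = T(X_i)$.

So the branches of $\Phi^{2L}$, and its scaled switching functions, converge to those of $T \times \cdots \times T$. By the compactness argument following (B3), all $K^d$ products of the intervals $I_i$ are expanding boxes for suitably small $\delta$ and $\eta$.
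\end{proof}

%===============================================================================
\section{Proof of Theorem \ref{th:main}}
\label{sec:proof1}

Take the map \eqref{eq:model} provided by Lemma \ref{le:odd} or Lemma \ref{le:even}. The number of its boxes divided by their period is $K^{d-2}/d$ for odd $d$, and $K^{d-1}/(2L)$ for even $d$. If $d \ge 2$ we choose $K$ so that this ratio is at least $N$. If $d = 1$ we take $K = 2$, as a single box gives one attractor.

Apply Lemma \ref{le:alias} with $r$ close to $1$ and $b$ large. This gives a system \eqref{eq:modal} that satisfies the Popov condition and whose limiting map \eqref{eq:model} still has these expanding boxes. We now fix this system. By Lemma \ref{le:Popov} it satisfies the hypotheses of Lemma \ref{le:robust} with $\mu_* = -1$. So part (i) holds throughout an open neighbourhood $\cW$ of its data. We may assume $q(0)/p(0) > 0$ in $\cW$, so that the pseudo-equilibrium is not admissible for small $\mu > 0$.

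Next replace $\lambda_0 = \ri$ by $\ee + \ri$, and put $h^2 = 2 \pi \ee$. For small $\ee > 0$ the data remain in $\cW$, and the regular equilibrium is a saddle. By Lemmas \ref{le:limit} and \ref{le:attractors}, if $\ee$ is small enough then this system with $\mu = 1$, and every sufficiently small perturbation of it, has at least $N$ disjoint maximal attractors. Fix such an $\ee$. By ($*$), part (ii) holds in a neighbourhood $\cU \subset \cW$ of the resulting data. \qed

%===============================================================================
\section{Proof of Theorem \ref{th:global}}
\label{sec:proof2}

Here $d$ is odd and $1 < \sigma < 2$. We first bound all orbits of the limiting map.

\begin{lemma}
There is a constant $C_1$ such that the following holds for all maps \eqref{eq:model} with parameters sufficiently close to \eqref{eq:odd} and with $\nu_j = r \re^{2 \pi \ri j/d}$ for $j < d$, where $r < 1$. If $\theta = 1$, then all orbits from a given bounded set lie in the ball of radius $C_1$ from some common turn onwards. If $\theta = 0$, then $\xi \to 0$ along every orbit.
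\label{le:bounded}
\end{lemma}

\begin{proof}
We have $(1-w) \prod_{j<d} (1 - \nu_j w) = 1 - \sum_{j=1}^d \alpha_j w^j$, where $\alpha_j = r^{j-1}(1-r)$ for $j < d$, and $\alpha_d = r^{d-1}$. These coefficients are positive and sum to $1$, and we may assume $\alpha_d \ge \frac{1}{2}$. Multiply $\sum g_k w^k$ by this polynomial, and write the product as $1 + \sigma w^d + \sum_{j \ge 1} \beta_j w^j$. The $\beta_j$ vanish for \eqref{eq:odd}, and the only pole of the product is $1/\nu_d$, so we may assume $\sum |\beta_j| \le \frac{1}{8d}$. For $k > d$, \eqref{eq:conv} gives
\begin{equation}
y_k - u_k = \sum_{j=1}^d \alpha_j y_{k-j} + \sigma u_{k-d} + \sum_{j=1}^{k-1} \beta_j u_{k-j} - \theta \sum_{j=1}^d j \alpha_j + e_k \,,
\label{eq:rec}
\end{equation}
where $e_k$ comes from the term $\nu_d^k \xi_d$ and tends to zero uniformly for bounded initial points.

The first two terms on the right are non-negative, so $u_k \le \theta d + |e_k| + \sum |\beta_j| u_{k-j}$. Hence $u_k$ is bounded and $\limsup u_k \le \frac{8}{7} \theta d$, again uniformly. If $\theta = 0$ then $u_k \to 0$, and so $\xi \to 0$ because every $|\nu_j| < 1$.

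Now let $\theta = 1$. For large $k$ we have $u_{k-d} \le 2d$, and the last three terms of \eqref{eq:rec} sum to at most $-\frac{1}{2}$. Let $\bar{y}$ be the largest of $y_{k-d},\ldots,y_{k-1}$. If $u_{k-d} = 0$ then $y_k \le \max(\bar{y} - \frac{1}{2},0)$. Otherwise $y_{k-d} = 0$, and $y_k \le \frac{1}{2} \bar{y} + 4d$. In both cases $y_k \le \max(\bar{y} - \frac{1}{2}, 9d)$, so eventually $y_k \le 9d$.

By \eqref{eq:conv} and \eqref{eq:fg}, the state after $k$ turns is an affine function of $y_k,\ldots,y_{k+d}$ and $u_{k+1},\ldots,u_{k+d}$. Its coefficients are uniformly bounded near \eqref{eq:odd}, which gives $C_1$.
\end{proof}

We now repeat the construction of \sect{proof1}, placing further restrictions on $r$, $b$, and $\ee$. Steps 2 and 3 concern \eqref{eq:modal} with $\mu = 1$ and small $\ee > 0$.

\medskip\noindent
{\em Step 1: expansion.} Under \eqref{eq:shift}, orbits from the ball of radius $C_1 + 1$ stay bounded. So there is a number $\ell_1$ such that any $\ell_1$ consecutive turns of these orbits include a sliding turn, and every admissible branch from $H$ to $H$ of length at least $\ell_1$ stretches all vectors by more than $2$ in the coordinates $X$. Shorter branches stretch by more than $\frac{1}{2}$. For the first $2 \ell_1$ turns these statements persist for nearby turn maps. We choose $r$ and $b$ so that they hold for our limiting map, and so that Lemma \ref{le:bounded} applies.

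Now consider any orbit of a nearby turn map that eventually stays in the ball of radius $C_1 + 1$. We can cut it at sliding turns into pieces with lengths between $\ell_1$ and $2 \ell_1$. So it has the expansion asserted in the theorem.

\medskip\noindent
{\em Step 2: reaching $\Gamma$.} Let $\cN_\eta = \{ |z_0| < 1 + \eta,\ |z'| < \eta \}$. We claim there is a constant $C_2$ such that, for small $\eta$ and $\ee$, an orbit starting in $\cN_\eta$ converges to $x^L$ if $z_0 = 0$, and otherwise reaches $\Gamma$ with $|z'| \le C_2 (\eta + \ee)$.

During free motion $|z'|$ does not increase, which settles the case $z_0 = 0$. Otherwise $|z_0|$ grows, so there is a first time at which $y = 0$ and $Fy \le 0$. Before then, $y \ge 0$ forces $|z_0| \le 1 + d \eta$ whenever $\arg z_0 = \pi$. So at that time $|z_0| \le (1 + d \eta) \re^{2 \pi \ee}$. With $h^2 = \eta + 2 \pi \ee$ it follows that $\Rp z_0 = -1 + \cO(h^2)$ and $\Ip z_0 = \cO(h)$. The point therefore lies in a bounded set of the coordinates \eqref{eq:blowup}, and the claim follows from Lemma \ref{le:graze}.

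\medskip\noindent
{\em Step 3: descending to the scale $\ee$.} We claim there are $h_0 > 0$ and $C_3$ such that an orbit on $\Gamma$ with $|z'| = h^2$, where $C_3 \ee \le h^2 \le h_0^2$, later reaches $\Gamma$ with $|z'| \le \frac{1}{2} h^2$.

If not, there is a sequence of counterexamples with $h \to 0$ and $\ee/h^2 \to 0$. In the coordinates \eqref{eq:blowup}, a subsequence converges over any finite number of turns to an orbit of \eqref{eq:model} with $\theta = 0$. By Lemma \ref{le:bounded}, for any $\delta > 0$ this orbit has $|\xi| < \delta$ after some turn. It also has $m \ge 0$ there. So for small $h$ the counterexamples enter $\cN_\eta$ with $\eta = (d+1) \delta h^2$ and $z_0 \ne 0$. For small $\delta$ this contradicts Step 2.

Choose $\eta$ small, with $2 C_2 \eta \le h_0^2$. When $\ee = 0$, every orbit from the closed ball of radius $C_0$ of Lemma \ref{le:robust} enters $\cN_\eta$, by Lemma \ref{le:Popov}. By compactness this remains true for small $\ee \le \eta$. So each of these orbits either converges to $x^L$ or reaches $\Gamma$ with $|z'| \le C_3 \ee$.

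\medskip\noindent
{\em Step 4: conclusion.} Return to the scale $h^2 = 2 \pi \ee$, and let $B_*$ be a ball in $S$ of radius greater than $C_3$ and $C_1 + 1$. By Lemma \ref{le:bounded} there is a number $k_1$ such that orbits of the limiting map from $B_*$ lie in the ball of radius $C_1$ at turns $k_1,\ldots,2k_1$. For nearby turn maps they lie in the ball of radius $C_1 + 1$ at these turns, and hence by induction at all later turns. So for small $\ee$, Step 1 applies to all orbits from $B_*$, both for our system and for its small perturbations. Fix such an $\ee$.

Call a point {\em good} if its orbit has a sliding turn that ends in the interior of $B_*$. This condition is open with respect to both the point and the system. For our system, every point of the ball of radius $C_0$ is good or converges to $x^L$. By Steps 2 and 3, every point of the local unstable manifold $\{ z' = 0 \}$, other than $x^L$, is good.

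For a nearby system, an orbit that comes sufficiently close to the hyperbolic saddle either converges to it or passes close to a fixed small circle in this unstable manifold. In the latter case it is good. By compactness, for all nearby systems every point of the ball of radius $C_0$ is good or converges to the saddle. The theorem now follows from ($*$) and Lemma \ref{le:robust}(i). \qed

%===============================================================================
\section{BEBs in three dimensions}
\label{sec:3d}

For $n = 3$ the data constructed above are explicit:
\[
p(s) = (s+b) \big( (s-\ee)^2 + 1 \big), \qquad
q(s) = s^2 + (1+\sigma)(b + b^{-1}) s + 1 + \cO(\ee).
\]
Here $\sigma$ is slightly greater than $1$, $b$ is large, and $\ee > 0$ is small. The pseudo-equilibrium is a stable node and the regular equilibrium is a saddle-focus. For Theorem \ref{th:regular} we use a different limit, in which all three eigenvalues of $A$ are weakly stable.

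\begin{proof}[Proof of Theorem \ref{th:regular}]
Fix a transcendental $\beta > 2$ close to $2$. For small $h > 0$ consider \eqref{eq:modal} with
\[
\lambda_0 = -\frac{h}{\pi} + \ri, \qquad \lambda_1 = -\frac{h}{2\pi}, \qquad
\rho_0 = 1 - \frac{\beta}{h} + \ri, \qquad \rho_1 = \frac{\beta}{h}.
\]
From \eqref{eq:residues},
\[
q \Big( s - \frac{h}{\pi} \Big) = s^2 + \Big( \frac{\beta - h}{2 \pi} - 1 \Big) s + \frac{\beta}{h} + \frac{h}{2\pi}.
\]
So the roots of $q$ are non-real with positive real part, and the pseudo-equilibrium is unstable.

{\em Step 1: stability for $\mu \ge 0$.} During free motion $p(\frac{d}{dt}) y = p(0) \mu$, and during sliding $q(\frac{d}{dt}) u = -p(0) \mu$. In the second case $u$ is a non-positive constant plus an oscillation, so sliding segments have bounded duration. At the end of such a segment $y = \dot{y} = 0$, and the free continuation has $\ddot{y} = -\dot{u} \ge 0$. From this point the free solution is
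\[
y(t) = \ddot{y}(0) k(t) + p(0) \mu \int_0^t k(\tau) \,d\tau, \qquad
k(t) = \re^{\lambda_1 t} \int_0^t \re^{-h \tau/(2\pi)} \sin \tau \,d\tau .
\]
Since $k(t) > 0$ for all $t > 0$, the orbit never slides again.

Thus every orbit has at most one sliding segment, of bounded duration, and otherwise follows a stable linear flow. So $x^L$ is globally asymptotically stable for $\mu = 0$ and $\mu = 1$, and Lemma \ref{le:robust} applies with $\mu_* = 1$.

{\em Step 2: the return map for $\mu = -1$.} Put $y = h^2 Y$, $\Ip z_0 = -hV$, and $z_1 = 2 + h \xi$, so that $\Rp z_0 = -1 - h \xi + h^2 Y$. During free motion the terms of order $h$ in $\lambda_1 z_1 + \Rp \lambda_0 \, \Rp z_0$ cancel, so $\dot{y} = hV + \cO(h^2)$. It follows that $hF$ and $h^2 D$ satisfy \eqref{eq:fold} with $\rho = \beta$.

The free flow for time $2\pi$ multiplies $z_0$ by $\re^{-2h}$ and $z_1$ by $\re^{-h}$. The new value of $y$ is
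\[
\re^{-2h} y + (\re^{-h} - \re^{-2h}) z_1 - (1 - \re^{-2h}) = h^2 (Y + \xi - 1) + \cO(h^3).
\]
Throughout the revolution $z_1 - 1 - |z_0| = \cO(h^2)$, so $y = |z_0| (1 + \cos(\arg z_0)) + \cO(h^2)$. As in Lemma \ref{le:limit}, the return map is therefore a turn map converging to
\[
\Lambda(m,\xi) = (m + \xi - 1,\ \xi - 2), \qquad \psi(m,\xi) = \xi - \beta m .
\]

{\em Step 3: an expanding box.} Start at $m = 0$ and $\xi = 1 + 2 (\beta - 2) X$, with $X \in B = [-\frac{5}{2},\frac{11}{10}]$. The first turn is sliding exactly when $X < 0$. The second turn presents a value of $m$ near $-2$, so it is always sliding. Composing the two turns gives
\[
X \mapsto T_{(\beta-1)^2,\, 2\beta - 1}(X).
\]
For $\beta$ close to $2$ this maps $B$ into its interior, and both slopes exceed $1$ in absolute value. Each forward iterate of $0$ is the value at $\beta$ of an integer polynomial that is at least $1$ at $\beta = \frac{1}{2}$. So $0$ is not periodic, and $B$ is an expanding box of period $2$. Fix a small $h$. Lemma \ref{le:attractors} and ($*$) complete the proof.
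\end{proof}

If we omit the imaginary part of $\rho_0$, the roots of $q$ move into the left half-plane, while Steps 1--3 are unchanged. So a BEB can create a chaotic attractor even when the regular equilibrium, the pseudo-equilibrium, and the boundary equilibrium are all asymptotically stable.

%===============================================================================
\section{Discussion}
\label{sec:conc}

In a smooth system, a generic codimension-one bifurcation of an equilibrium takes place on a centre manifold of dimension one or two. Theorem \ref{th:main} shows that Filippov systems have no comparable bound. The only reduction that is always available is the loss of one dimension through sliding, and this is so even when the dynamics before the bifurcation is trivial. The chaos is robust, in that it is present for every small $\mu$ on the relevant side, for all data in an open set, and for all nonlinear terms. The open sets were obtained by successive limits, and we have not estimated their size.

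Three questions are left open. For even $n$ we have not excluded further, non-chaotic attractors alongside the maximal ones. For $n = 3$ we do not know whether the number of robust chaotic attractors is bounded. For $n \ge 4$ we have not shown that maximal attractors can arise from a stable regular equilibrium, as opposed to a stable pseudo-equilibrium.

\end{document}
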